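\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Var}{Var}

\title{The longest row of a random Young tableau\\ in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of growth of the longest row of a random $d$-dimensional Young tableau, for every $d$ and every central measure. Almost surely, the longest row after $n$ steps has length of order $n^{1/r}$, where $r\in\{1,\ldots,d\}$ is the least dimension of a coordinate face which receives a positive proportion of the cells. In particular, under any $d$-dimensional analogue of the Plancherel measure in the sense of Vershik, the diagram lies between two cubes with sides of order $n^{1/d}$. This gives the order of magnitude in the higher-dimensional version of Ulam's problem. We also bound the rows in uniform tableaux of a prescribed shape. The proofs use no enumeration formula.
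\end{abstract}

\noindent\emph{MSC:} Primary 60C05, 60J50; secondary 05E10, 06A07.\\
\emph{Keywords:} Young tableau, plane partition, central measure, linear extension.

\section*{Introduction}

A $d$-dimensional Young diagram is a finite down-set of $\N^d$. For $d=2$ this is an integer partition, and for $d=3$ a plane partition. A tableau is a sequence of diagrams $\lambda_1\subset\lambda_2\subset\cdots$ in which one cell is added at each step. The law of a random infinite tableau is called central if, given $\lambda_n$, all the tableaux leading to $\lambda_n$ are equally likely.

In dimension two, the central measures are described by Thoma's theorem \cite{Thoma,VK81}. Exactly one of them, the Plancherel measure, gives zero frequency to every row and column. By Schensted's theorem \cite{Schensted}, the first row of $\lambda_n$ is then distributed as the length of the longest increasing subsequence of a uniform permutation. Estimating this length is Ulam's problem. Hammersley \cite{Hammersley} proved that it is asymptotic to a multiple of $\sqrt n$, and the constant $2$ was obtained by Logan and Shepp \cite{LS} and by Vershik and Kerov \cite{VK77}. Pittel and Romik \cite{PR} found the corresponding asymptotics for uniform tableaux of square shape.

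These results rest on the hook formula and the Robinson--Schensted correspondence, for which no analogue is known when $d\geq3$. The study of central measures in higher dimension has been put forward by Vershik \cite{V19,V21,V22}. The role of the Plancherel measure is played there by the \emph{nondegenerate} central measures, under which every proper down-set of $\N^d$ has zero frequency. The closest earlier result is Vershik's description \cite{V22} of the opposite case, in which all the frequency is carried by rows. Central measures on general posets were studied by Brightwell and Luczak \cite{BL} under the name of order-invariant measures, and numerical experiments on higher-dimensional diagrams can be found in \cite{VP}.

Ulam's question makes sense in this setting: how long is the first row under a nondegenerate central measure? The definition only says that it is $o(n)$, and we know of no better bound in the literature for $d\geq3$. The question is not answered by locating most of the cells of $\lambda_n$, because a row holds a negligible part of them. One has to exclude both long spikes along the axes and thin sheets along the walls.

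We obtain the following results in every dimension:
\begin{itemize}
\item under any central measure, the longest row has length of order $n^{1/r}$ for an explicit integer $r\leq d$, so that the only possible growth exponents are $1,\frac12,\ldots,\frac1d$;
\item under any nondegenerate central measure, every row has length of order $n^{1/d}$, and the cell $x$ is added at a time of order $\Vert x\Vert_\infty^d$;
\item in a uniform tableau of cubic shape, the first $k$ cells lie with high probability in a cube of side $O(k^{1/d})$, uniformly in the size of the shape.
\end{itemize}
These estimates are sharp up to constants depending only on $d$. We do not prove that the rescaled length of the first row converges, so the analogue of the constant $2$ is not obtained here.

Section \ref{sec:prelim} recalls order polytopes and their monotonicity properties. Section \ref{sec:summary} states the results and outlines the method. Section \ref{sec:stack} contains a volume estimate and a first bound on the faces of a random diagram. Sections \ref{sec:mean} and \ref{sec:corner} treat thin boxes, and the main theorems are deduced in Section \ref{sec:growth}.

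\section{Central measures and order polytopes}\label{sec:prelim}

Throughout the paper $d\geq2$ is fixed, $\N=\{1,2,\ldots\}$ and $[a]=\{1,\ldots,a\}$. Products of posets are ordered coordinatewise. The letters $C$ and $\kappa$ denote positive constants which may change from line to line. They depend only on $d$ unless stated otherwise. An integer is called \emph{dyadic} if it is a power of $2$.

\subsection{The graph $\Y_d$}

The vertices of the graded graph $\Y_d$ are the finite down-sets of $\N^d$, called \emph{diagrams}. Two diagrams are joined when they differ by one cell. A \emph{tableau} is a finite or infinite path $\emptyset=\lambda_0\subset\lambda_1\subset\cdots$ with $|\lambda_n|=n$. The tableaux ending at $\lambda$ correspond to the linear extensions of the poset $\lambda$.

\begin{defn}
A probability measure on infinite tableaux is central if, for every $n$, the conditional law of $(\lambda_0,\ldots,\lambda_n)$ given $\lambda_n$ is uniform on the tableaux ending at $\lambda_n$.
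\end{defn}

For $J\subset[d]$, the \emph{face} $F_J$ is the set of $x\in\N^d$ such that $x_i=1$ for all $i\notin J$. We set
\[
m_j(\lambda)=\max_{|J|=j}|\lambda\cap F_J|,\qquad 1\leq j\leq d.
\]
Thus $m_d(\lambda)=|\lambda|$, and $m_1(\lambda)$ is the length of the longest row of $\lambda$ in any of the $d$ directions. It is also the least $L$ such that $\lambda\subset[L]^d$. In particular,
\begin{equation}\label{eq:trivial}
m_j(\lambda)\leq m_1(\lambda)^j.
\end{equation}

\subsection{Order polytopes}

The order polytope $\OO(P)$ of a finite poset $P$ is the set of order-preserving maps $P\to[0,1]$. We write $V(P)$ for its volume, $T^P$ for a uniform point in it, and $h^P=\E\,T^P$ for the \emph{mean profile}.

The polytope $\OO(P)$ is cut into congruent simplices indexed by the linear extensions of $P$ (Stanley \cite{Stanley}). Hence the relative order of the values of $T^P$ is a uniform linear extension. The set of these values is independent of that order, and is distributed as a sample of $|P|$ independent uniform variables.

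For a diagram $\lambda$ with $n$ cells and $s\in[0,1]$, put
\[
\lambda(s)=\{x\in\lambda: T^\lambda(x)\leq s\}.
\]
Then $\lambda(s)=\lambda_K$, where $(\lambda_k)_{k\leq n}$ is a uniform tableau ending at $\lambda$ and $K$ is an independent binomial variable with parameters $(n,s)$. When $s=k/n$, the integer $k$ is a median of $K$ (see \cite{JS}). Therefore, for all $j$ and $A$,
\begin{equation}\label{eq:transfer}
\PP\big(m_j(\lambda_k)>A\big)\leq 2\,\PP\big(m_j(\lambda(k/n))>A\big).
\end{equation}

\subsection{Monotonicity}

We use the continuous Holley and FKG inequalities \cite{Preston,KR} in the following form. Let $f,g$ be probability densities on $\R^N$ such that
\[
f(t\wedge t')\,g(t\vee t')\geq f(t)\,g(t')\quad\text{for all }t,t'.
\]
Then $f$ is stochastically dominated by $g$. If the condition holds with $g=f$, then any two bounded increasing functions are nonnegatively correlated under $f$. Such inequalities are classical tools for linear extensions, see Shepp \cite{Shepp}.

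For $a,b:P\to\R$, let $K(a,b)$ be the set of order-preserving $t:P\to\R$ with $a\leq t\leq b$. We only consider such sets when they have positive volume.

\begin{lem}\label{lem:mono}
Let $P$ be a finite poset.
\begin{enumerate}
\item If $a\leq a'$ and $b\leq b'$, the uniform law on $K(a,b)$ is stochastically dominated by the uniform law on $K(a',b')$.
\item Any two bounded decreasing functions of $T^P$ are nonnegatively correlated.
\item If $Q$ is a down-set of $P$, then $T^P|_Q$ is stochastically dominated by $T^Q$. If $Q$ is an up-set, then $T^P|_Q$ stochastically dominates $T^Q$.
\end{enumerate}
\end{lem}

\begin{proof}
If $t\in K(a,b)$ and $t'\in K(a',b')$, then $t\wedge t'\in K(a,b)$ and $t\vee t'\in K(a',b')$. This gives the first two assertions. For the third, condition on the values outside $Q$. The restriction to $Q$ is then uniform on some $K(0,b)$ with $b\leq1$ if $Q$ is a down-set, and on some $K(a,1)$ with $a\geq0$ if $Q$ is an up-set.
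\end{proof}

\section{Summary of the results}\label{sec:summary}

\subsection{Growth exponents}

\begin{thm}\label{thm:main}
Let $(\lambda_n)_{n\geq0}$ follow a central measure on $\Y_d$. Almost surely, the frequencies
\[
f_j=\lim_{n\to\infty}\frac{m_j(\lambda_n)}{n},\qquad 1\leq j\leq d,
\]
exist, and with $r=\min\{j:f_j>0\}$ we have
\[
1\leq\liminf_{n\to\infty}\frac{m_1(\lambda_n)}{(f_rn)^{1/r}}\leq\limsup_{n\to\infty}\frac{m_1(\lambda_n)}{(f_rn)^{1/r}}\leq C.
\]
\end{thm}

No ergodicity is assumed, so $r$ and $f_r$ may be random. Since $f_d=1$, the integer $r$ is well defined.

A proper down-set of $\N^d$ misses some cell $(u,\ldots,u)$, and therefore contains at most $du\,m_{d-1}(\lambda_n)$ cells of $\lambda_n$. Hence a central measure is nondegenerate exactly when $r=d$ almost surely.

\begin{cor}\label{cor:planch}
Under a nondegenerate central measure, almost surely for all large $n$,
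\[
\{x\in\N^d:\Vert x\Vert_\infty\leq C^{-1}n^{1/d}\}\subset\lambda_n\subset\{x\in\N^d:\Vert x\Vert_\infty\leq Cn^{1/d}\}.
\]
\end{cor}

\subsection{Tableaux of a given shape}

\begin{thm}\label{thm:finite}
Let $\lambda$ be a diagram with $n$ cells, and let $(\lambda_k)_{k\leq n}$ be a uniform tableau ending at $\lambda$. For $1\leq k\leq n$,
\[
\PP\Big(m_1(\lambda_k)>C\,(k/n)^{1/d}\,m_1(\lambda)\Big)\leq Ck^{-\kappa}.
\]
\end{thm}

For the cube $[N]^d$, the threshold is $Ck^{1/d}$. In particular, with probability tending to one, the last cell $(N,1,\ldots,1)$ of the first row is added only after a positive proportion of the cube has been filled.

This also shows that every exponent in Theorem \ref{thm:main} occurs. The levels of $\Y_d$ are finite, so the uniform tableaux of $[N]^d$ have subsequential limits in law, and these limits are central. They inherit the bound $\PP(m_1(\lambda_k)>Ck^{1/d})\leq Ck^{-\kappa}$, which forces $r=d$ by \eqref{eq:trivial}. The same construction inside a face of dimension $j\geq2$ gives $r=j$, and a single row gives $r=1$.

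\subsection{Sketch of the proof}

A face of $\lambda$ is filled faster than it would be in isolation, because the other cells have to wait for it. We show that this effect is small when $\lambda$ is thin in the directions transverse to the face. In that case, a face of dimension $j$ shrinks linearly in time when the tableau is run backwards. For $j<d$ this is faster than the rate $n^{j/d}$, so an oversized face cannot persist.

By monotonicity, the question reduces to a box $S\times[c]^p$, where $S$ has a side $L$ much larger than $c$. We call the sets $S\times\{y\}$ its \emph{fibers}. A volume estimate shows that most fibers behave like $T^S$. The face, however, is the corner fiber $y=(1,\ldots,1)$, which is the fastest of all. To reach it, we compare the box with a shifted copy of a smaller box $S\times[c']^p$. Each comparison doubles the error coming from the smaller box. Since the new error at scale $c$ is a power of $c/L$, the resulting series converges when $c/c'$ is a large constant. Monotone comparison with a barrier is a standard device for random surfaces and line ensembles, see \cite{Sheffield,CH}.

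\section{Stacking copies of a poset}\label{sec:stack}

\subsection{A volume estimate}

Let $\Omega_S(M)$ be the number of order-preserving maps from a finite poset $S$ to $[M]$.

\begin{lem}\label{lem:stack}
Let $c,p,M\geq1$ be integers. The law of $T^{S\times[c]^p}$ is the law of $c^p$ independent copies of $T^S$, conditioned on an event of probability at least
\[
\exp\Big(-c^p\Big(\frac{pc|S|}{M}+\log\Omega_S(M)\Big)\Big).
\]
\end{lem}

\begin{proof}
The event is that the copies form an order-preserving map on $S\times[c]^p$. Its probability is $V(S\times[c]^p)/V(S)^{c^p}$.

Partition $\OO(S)$, up to a null set, according to the map $x\mapsto\lceil Mt(x)\rceil$. One part $D$ has volume at least $V(S)/\Omega_S(M)$, and two elements of $D$ differ by at most $1/M$ in each coordinate. Put $\rho(y)=\sum_i(y_i-1)$. For any family $(t^y)_{y\in[c]^p}$ of elements of $D$, the map
\[
(x,y)\longmapsto\frac{t^y(x)+\rho(y)/M}{1+pc/M}
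\]
is order-preserving with values in $[0,1]$. Hence
\[
V(S\times[c]^p)\geq\Big(\frac{V(S)}{\Omega_S(M)}\Big)^{c^p}\Big(1+\frac{pc}{M}\Big)^{-c^p|S|},
\]
which gives the result.
\end{proof}

\subsection{Frequencies of the faces}

Set $\alpha=1/(8d^2)$.

\begin{lem}\label{lem:rough}
Let $\lambda$ be a diagram with $n$ cells, $1\leq j<d$ and $s\in[0,1]$. Then
\[
\PP\big(m_j(\lambda(s))>s\,m_j(\lambda)+2n^{1-\alpha}\big)\leq Ce^{-\sqrt n}.
\]
\end{lem}

\begin{proof}
By a union bound, it suffices to consider the face $F=F_{[j]}$. Put $p=d-j$ and $c=\lceil n^\alpha\rceil$, and write cells as $(x,y)\in\N^j\times\N^p$. Define two down-sets of $\N^j$ by
\[
\mu=\{x:(x,1,\ldots,1)\in\lambda\},\qquad
\nu=\{x:(x,y)\in\lambda\text{ for some }y\notin[c]^p\}.
\]
Each $x\in\nu$ is the projection of more than $c$ cells of $\lambda$, so $|\nu|\leq n^{1-\alpha}$.

Let $S=\mu\setminus\nu$. The set $\{(x,y)\in\lambda:x\in S\}$ is an up-set of $\lambda$ and a down-set of $S\times[c]^p$. By Lemma \ref{lem:mono}, $|\lambda(s)\cap F|$ is stochastically dominated by $|\nu|+X$, where
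\[
X=\#\{x\in S:T^{S\times[c]^p}(x,1,\ldots,1)\leq s\}.
\]
For independent copies of $T^S$, this count would be binomial with parameters $(|S|,s)$. Since $|S|\leq n$, Lemma \ref{lem:stack} and Hoeffding's inequality give
\begin{equation}\label{eq:hoeff}
\PP\big(X>s|S|+n^{1-\alpha}\big)\leq\exp\Big(c^p\Big(\frac{pcn}{M}+\log\Omega_S(M)\Big)-2n^{1-2\alpha}\Big).
\end{equation}

It remains to bound $\Omega_S(M)$. The product of the coordinates of $x\in\mu$ is at most $n$. After removing a largest coordinate, the product is at most $n^{1-1/j}$. Thus $\mu$ is covered by at most $jn^{1-1/j}(1+\log n)^d$ lines parallel to the axes. A down-set of $S$ meets each line in one of at most $n+1$ ways, and an order-preserving map to $[M]$ is determined by $M$ down-sets. As $j<d$, we get
\[
\log\Omega_S(M)\leq CMn^{1-1/d}.
\]
Take $M=\lceil n^{1/(2d)}\rceil$. The positive term in the exponent of \eqref{eq:hoeff} is then at most $Cn^{1+d\alpha-1/(2d)}$. This is $o(n^{1-2\alpha})$, because $(d+2)\alpha\leq1/(4d)$. Finally, $|S|\leq m_j(\lambda)$.
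\end{proof}

\begin{prop}\label{prop:freq}
Under a central measure, almost surely the limits $f_j$ exist, and
\[
m_j(\lambda_k)\leq f_jk+Ck^{1-\alpha}
\]
for all $j$ and all large $k$.
\end{prop}

\begin{proof}
The case $j=d$ is trivial. For $j<d$, apply Lemma \ref{lem:rough} and \eqref{eq:transfer} conditionally on $\lambda_n$. By the Borel--Cantelli lemma, almost surely for all large $n$ and all $k\in[n/2,n]$,
\[
\frac{m_j(\lambda_k)}{k}\leq\frac{m_j(\lambda_n)}{n}+4n^{-\alpha}.
\]
Summing along $k,2k,4k,\ldots,n$ gives $m_j(\lambda_k)/k\leq m_j(\lambda_n)/n+Ck^{-\alpha}$ for all large $k$ and all $n\geq k$. Take the lower limit in $n$. Then taking the upper limit in $k$ shows that $f_j$ exists, and the inequality follows.
\end{proof}

\section{The mean profile of a thin box}\label{sec:mean}

In this section and the next one, $S=[a_1]\times\cdots\times[a_j]$ is a box with $1\leq j\leq d$ and first side $a_1=L$. The other sides are arbitrary. We write $h=h^S$ and $\Vert f\Vert=|S|^{-1}\sum_{x\in S}|f(x)|$.

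\subsection{Preliminary estimates}

\begin{lem}\label{lem:conc}
We have $\E\Vert T^S-h\Vert\leq L^{-1/2}$. Moreover, for $u\geq0$,
\[
\#\{x\in S:h(x)\leq u\}\leq(u+2L^{-1/4})|S|.
\]
\end{lem}

\begin{proof}
Split $S$ into $|S|/L$ lines $\ell$ in the first direction, and let $X_\ell(s)$ be the number of $x\in\ell$ with $T^S(x)\leq s$. The sum of the $X_\ell(s)$ is binomial with parameters $(|S|,s)$, and they are nonnegatively correlated by Lemma \ref{lem:mono}. Hence $\sum_\ell\Var X_\ell(s)\leq|S|/4$.

Let $T'$ be an independent copy of $T^S$, with counts $X'_\ell(s)$. Both maps are monotone on each line, so
\[
\sum_{x\in S}|T^S(x)-T'(x)|=\int_0^1\sum_\ell|X_\ell(s)-X'_\ell(s)|\,ds.
\]
By the Cauchy--Schwarz inequality, the expectation of the integrand is at most $|S|/\sqrt{2L}$. Jensen's inequality gives the first assertion.

If $h(x)\leq u$, then either $T^S(x)\leq u+L^{-1/4}$ or $|T^S(x)-h(x)|>L^{-1/4}$. Counting the cells of each kind and taking expectations gives the second assertion.
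\end{proof}

We have no regularity estimate for $h$, so we allow errors both in value and in position. Put $h(x)=-\infty$ when some coordinate of $x$ is nonpositive.

\begin{defn}
For $\theta\geq0$, let $\sigma(\theta)=(\lfloor\theta a_1\rfloor,\ldots,\lfloor\theta a_j\rfloor)$ and
\[
h_\theta(x)=h\big(x-\sigma(\theta)\big)-\theta.
\]
\end{defn}

The function $h_\theta(x)$ is nondecreasing in $x$ and nonincreasing in $\theta$. It equals $-\infty$ on $S$ when $\theta\geq1$. Since $\sigma(\theta)+\sigma(\theta')\leq\sigma(\theta+\theta')$, we have
\begin{equation}\label{eq:compose}
h_\theta\big(x-\sigma(\theta')\big)-\theta'\geq h_{\theta+\theta'}(x).
\end{equation}

\begin{lem}\label{lem:pointwise}
Let $f:S\to\R$ be order-preserving and $\theta>0$. If $\Vert(h-f)_+\Vert\leq\theta^{j+1}$, then $f\geq h_\theta$ on $S$.
\end{lem}

\begin{proof}
Suppose that $f(x)<h_\theta(x)$. Then $x-\sigma(\theta)\in S$, and $h-f>\theta$ on the whole box between $x-\sigma(\theta)$ and $x$. This box has $\prod_i(\lfloor\theta a_i\rfloor+1)>\theta^j|S|$ cells, which contradicts the hypothesis.
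\end{proof}

\subsection{Typical fibers}

For $1\leq k\leq c$, let $H_{c,k}(x)=h^{S\times[c]}(x,k)$.

\begin{lem}\label{lem:typical}
For $1\leq k\leq c\leq L$,
\[
\Vert(h-H_{c,k})_+\Vert\leq C\,\frac ck\Big(\frac cL\Big)^{1/6}.
\]
\end{lem}

\begin{proof}
Set $u_{c,k}=\Vert H_{c,k}\Vert-\frac12$ and $b_c=2(c/L)^{1/6}$. Note that $\sum_ku_{c,k}=0$. We first show that
\begin{equation}\label{eq:u}
\frac1c\sum_{k=1}^c|u_{c,k}|\leq b_c.
\end{equation}
Counting line by line gives $\Omega_S(M)\leq\binom{L+M}{M}^{|S|/L}$. Moreover,
\[
\log\binom{L+M}{M}\leq L\log\Big(1+\frac ML\Big)+M\log\Big(1+\frac LM\Big)\leq2\sqrt{LM}.
\]
Apply Lemma \ref{lem:stack} with $p=1$ and $M=\lceil c^{2/3}L^{1/3}\rceil$. The conditioning event has probability at least $e^{-\beta N}$, where $N=c|S|$ and $\beta=4(c/L)^{1/3}$.

Let $\varepsilon_k\in\{-1,1\}$ be the sign of $u_{c,k}$, and let $Z=\sum_{x,k}\varepsilon_k\big(T(x,k)-\frac12\big)$. If the fibers of $T$ are independent copies of $T^S$, then $Z$ is distributed as a sum of $N$ independent uniform variables on $[-\frac12,\frac12]$, so $\E e^{aZ}\leq e^{a^2N/8}$. For $T=T^{S\times[c]}$, Jensen's inequality therefore yields
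\[
a\,\E Z\leq\beta N+a^2N/8.
\]
The choice $a=\sqrt{8\beta}$ gives $\E Z\leq N\sqrt{\beta/2}$, which implies \eqref{eq:u}.

Now let $D_c=\frac1c\sum_k\Vert H_{c,k}-h\Vert$, so that $D_1=0$. Suppose that $c\geq2$ and put $c'=\lceil c/2\rceil$. The functions $H_{c,k}$ increase with $k$, hence
\[
\Vert H_{c,k}-H_{c,l}\Vert=|u_{c,k}-u_{c,l}|.
\]
For $l\leq c'$, Lemma \ref{lem:mono} gives $H_{c,l}\leq H_{c',l}$, hence $\Vert H_{c,l}-H_{c',l}\Vert=u_{c',l}-u_{c,l}$. By the triangle inequality,
\[
\Vert H_{c,k}-h\Vert\leq|u_{c,k}|+2|u_{c,l}|+u_{c',l}+\Vert H_{c',l}-h\Vert.
\]
Average over $k\leq c$ and $l\leq c'$. Using \eqref{eq:u} and $\sum_lu_{c',l}=0$, we get $D_c\leq5b_c+D_{c'}$. Iterating and summing a geometric series gives $D_c\leq C(c/L)^{1/6}$.

Finally, by monotonicity in $k$,
\[
\Vert(h-H_{c,k})_+\Vert\leq\frac1k\sum_{l\leq k}\Vert h-H_{c,l}\Vert\leq\frac ckD_c.\qedhere
\]
\end{proof}

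\section{The corner of a thin box}\label{sec:corner}

We now pass from typical fibers to all fibers. Let $p\geq0$ satisfy $j+p\leq d$, and write $B_c=S\times[c]^p$. We say that $(\theta,\delta)$ is \emph{admissible for $c$} if
\[
\PP\big(T^{B_c}(x,y)\geq h_\theta(x)\text{ for all }(x,y)\in B_c\big)\geq1-\delta.
\]

\begin{prop}\label{prop:corner}
For $1\leq c\leq L$, the pair $\big(C(c/L)^\kappa,\,CL^{-\kappa}\big)$ is admissible for $c$.
\end{prop}

The proof is an induction on $p$, and each step of the induction runs through a sequence of scales. We first compare two scales.

\subsection{Comparison with a smaller box}

\begin{lem}\label{lem:compare}
Let $p\geq1$ and $c'<c$, and let $(\theta',\delta')$ be admissible for $c'$, with $\delta'<1$. Let $\omega\geq0$, and suppose that the event
\[
G=\big\{T^{B_c}(x,y)\geq h_\omega(x)\text{ for all }(x,y)\in B_c\setminus B_{c'}\big\}
\]
has probability at least $1-\delta$. Then $\big(\omega+2\theta',\ \delta+\frac{\delta'}{1-\delta'}\big)$ is admissible for $c$.
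\end{lem}

\begin{proof}
Write $T=T^{B_c}$ and $T'=T^{B_{c'}}$. The laws of $T'$ and $T^S$ are invariant under reversing all the coordinates of the box and replacing each value $t$ by $1-t$. Therefore the event
\[
E=\big\{T'(x,y)\leq h(x+\sigma(\theta'))+\theta'\text{ whenever }x+\sigma(\theta')\in S\big\}
\]
has probability at least $1-\delta'$.

Put $v=\sigma(\omega)+\sigma(\theta')$ and $\tau=\omega+\theta'$. On the translated box $B_{c'}+(v,0)$, define
\[
T''(x,y)=T'(x-v,y)-\tau.
\]
Let $U=B_{c'}\cap\big(B_{c'}+(v,0)\big)$. This is an up-set of $B_{c'}$ and a down-set of the translated box. We compare $T$ and $T''$ on $U$.

Condition $T$ on its values outside $U$, and suppose that these values satisfy $G$. A cell of $B_c\setminus U$ lying above a cell of $U$ is outside $B_{c'}$. Since $h_\omega$ is nondecreasing and at most $1$, the restriction $T|_U$ is uniform on a set $K(a,b)$ with
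\[
a\geq0,\qquad b(x,y)\geq h_\omega(x).
\]

Next, condition $T''$ on $E$ and on its values outside $U$. The event $E$ consists of upper bounds on individual coordinates. For $(x,y)\in U$, the point $x-v+\sigma(\theta')=x-\sigma(\omega)$ lies in $S$, and the corresponding bound reads $T''(x,y)\leq h_\omega(x)$. Hence $T''|_U$ is uniform on a set $K(a'',b'')$ with
\[
a''=-\tau\leq0,\qquad b''(x,y)\leq h_\omega(x).
\]

By Lemma \ref{lem:mono}, the law of $T|_U$ given $G$ dominates the law of $T''|_U$ given $E$. Given $E$, the inequalities $T'(x,y)\geq h_{\theta'}(x)$ all hold with probability at least $1-\delta'/(1-\delta')$. When they hold, two applications of \eqref{eq:compose} give $T''(x,y)\geq h_{\omega+2\theta'}(x)$ on $U$. Consequently, given $G$, the bound $T(x,y)\geq h_{\omega+2\theta'}(x)$ holds on $U$ with at least the same probability.

On $B_{c'}\setminus U$ this bound is trivial, because $h_{\omega+2\theta'}(x)=-\infty$ there. On $B_c\setminus B_{c'}$ it follows from $G$.
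\end{proof}

\subsection{Proof of Proposition \ref{prop:corner}}

\begin{proof}
We argue by induction on $p$, simultaneously for all boxes $S$ of dimension $j\leq d-p$.

Let $p=0$. By Lemma \ref{lem:conc} and Markov's inequality, $\Vert T^S-h\Vert\leq L^{-1/4}$ with probability at least $1-L^{-1/4}$. Lemma \ref{lem:pointwise} with $\theta=L^{-1/(4(j+1))}$ gives the result.

Let $p\geq1$, and let $C_0,\kappa_0$ be constants for which the statement holds for both $0$ and $p-1$. Put
\[
\kappa_1=\min\big(\kappa_0,1/(6d)\big),\qquad \delta_0=dC_0L^{-\kappa_0},
\]
and fix an integer $q\geq2$ with $q^{\kappa_1}\geq4$.

\emph{The fibers outside the smaller box.} Let $2\leq c\leq L$ and $c'=\lceil c/q\rceil<c$. We claim that the event $G$ of Lemma \ref{lem:compare} has probability at least $1-\delta_0$ for
\[
\omega=\omega(c)=C_1(c/L)^{\kappa_1},
\]
where $C_1\geq2qC_0$ is a large enough constant.

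Put $\theta_0=C_0(c/L)^{\kappa_0}$. If $\theta_0>1/(2q)$, then $\omega>1$ and the claim is trivial. Otherwise, the integer $k=c'+1-\lfloor\theta_0c\rfloor$ satisfies $c/(2q)\leq k\leq c$. Write $B_c=(S\times[c])\times[c]^{p-1}$, and apply the induction hypothesis to the box $S\times[c]$, whose first side is still $L$. With probability at least $1-C_0L^{-\kappa_0}$,
\[
T^{B_c}(x,c'+1,1,\ldots,1)\geq H_{c,k}\big(x-\sigma(\theta_0)\big)-\theta_0
\]
for all $x\in S$ such that $x-\sigma(\theta_0)\in S$. By Lemmas \ref{lem:typical} and \ref{lem:pointwise}, we have $H_{c,k}\geq h_{\theta_1}$, where
\[
\theta_1=\big(2qC(c/L)^{1/6}\big)^{1/(j+1)}.
\]
As $j+1\leq d$, we can choose $C_1$ so that $\theta_0+\theta_1\leq\omega$. Then \eqref{eq:compose} gives
\[
T^{B_c}(x,c'+1,1,\ldots,1)\geq h_\omega(x)\quad\text{for all }x\in S.
\]
The same holds with $c'+1$ in any of the $p$ transverse positions. Every $y\in[c]^p\setminus[c']^p$ lies above one of these $p$ points, so a union bound proves the claim.

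\emph{Summation over the scales.} Given $c\leq L$, let $c_i=\lceil c/q^i\rceil$, and let $I$ be the first index with $c_I=1$. Then $c_{i+1}=\lceil c_i/q\rceil$ and $I\leq1+\log_2L$. Moreover, $c_i\leq q^{1-i}c$ for all $i\leq I$.

By the case $p=0$, the pair $(\omega(1),\delta_0)$ is admissible for $c_I=1$. Apply Lemma \ref{lem:compare} successively with the larger scale equal to $c_{I-1},\ldots,c_0$. The first component of the resulting pair is
\[
\sum_{i=0}^I2^i\omega(c_i)\leq C_1\Big(\frac{qc}{L}\Big)^{\kappa_1}\sum_{i\geq0}\Big(\frac{2}{q^{\kappa_1}}\Big)^i\leq2C_1\Big(\frac{qc}{L}\Big)^{\kappa_1}.
\]
For the second component, we may assume that $L$ is large enough to have
\[
2(I+1)\delta_0\leq\min\big(1/2,\sqrt{\delta_0/2}\big),
\]
since bounded values of $L$ are covered by increasing $C$. For $\delta'\leq2(I+1)\delta_0$ we then have $\delta'/(1-\delta')\leq\delta'+2\delta'^2\leq\delta'+\delta_0$. Each step thus adds at most $2\delta_0$. The final value is at most $2(I+1)\delta_0\leq CL^{-\kappa_0/2}$, which completes the induction.
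\end{proof}

\begin{cor}\label{cor:count}
Let $1\leq c\leq L$ and $s\in[0,1]$. With probability at least $1-CL^{-\kappa}$,
\[
\#\{x\in S:T^{B_c}(x,1,\ldots,1)\leq s\}\leq\big(s+C(c/L)^\kappa\big)|S|.
\]
\end{cor}

\begin{proof}
On the event of Proposition \ref{prop:corner}, every cell being counted satisfies $h_\theta(x)\leq s$, with $\theta=C(c/L)^\kappa$. At most $j\theta|S|$ cells have $x-\sigma(\theta)\notin S$. The others satisfy $h(x-\sigma(\theta))\leq s+\theta$, and by Lemma \ref{lem:conc} there are at most $(s+\theta+2L^{-1/4})|S|$ of them.
\end{proof}

\section{Growth of the longest row}\label{sec:growth}

\subsection{From a face to the faces below it}

\begin{prop}\label{prop:face}
For every $s\in(0,1)$ there exist $\eta(s)>0$ and $C_s<\infty$, depending only on $s$ and $d$, with the following property. Let $1\leq j<d$ and $L\in\N$, and let $\lambda\subset[L]^d$ be a diagram with $m_{j+1}(\lambda)\leq\eta(s)L^{j+1}$. Then
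\[
\PP\big(m_j(\lambda(s))>2sL^j\big)\leq C_sL^{-\kappa}.
\]
\end{prop}

\begin{proof}
With the constants of Corollary \ref{cor:count}, choose $\varepsilon\in(0,1)$ such that $C(2\varepsilon)^\kappa\leq s/2$. Set $\eta(s)=\varepsilon\,(s/(2d))^d$. We may assume that $L\geq1/\varepsilon$, and it suffices to consider the face $F=F_{[j]}$.

Put $w=\lfloor sL/(2d)\rfloor$ and
\[
\lambda'=\{x\in\lambda:x_1,\ldots,x_j>w\}.
\]
At most $jwL^{j-1}\leq sL^j/2$ cells of $\lambda\cap F$ lie outside $\lambda'$.

If $x\in\lambda'$ and $i>j$, then $\lambda\cap F_{[j]\cup\{i\}}$ contains a box with at least $(w+1)^jx_i$ cells. The hypothesis on $m_{j+1}(\lambda)$ gives $x_i\leq\varepsilon L$. After subtracting $w$ from the first $j$ coordinates, $\lambda'$ therefore becomes a down-set of
\[
B=[L]^j\times[c]^{d-j},\qquad c=\lceil\varepsilon L\rceil\leq\min(L,2\varepsilon L).
\]
It is also an up-set of $\lambda$. By Lemma \ref{lem:mono}, $|\lambda(s)\cap F\cap\lambda'|$ is stochastically dominated by the number of cells in the corner fiber of $B$ at which $T^B\leq s$. By Corollary \ref{cor:count}, this number is at most $3sL^j/2$ with probability at least $1-CL^{-\kappa}$.
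\end{proof}

\subsection{A contraction estimate}

In the next lemma, $(\lambda_n)$ either follows a central measure or is a uniform tableau of a given shape. In both cases, the tableau leading to $\lambda_n$ is uniform given $\lambda_n$.

\begin{lem}\label{lem:contract}
Let $1\leq i<d$ and $0<\gamma<1/i$. There exist $\eta_*>0$, $C_*<\infty$ and a dyadic integer $\Lambda$, depending only on $d,i,\gamma$, with the following property. Let $k$ be a dyadic integer such that $\lambda_{\Lambda k}$ is defined. There is an event $R_k$, of probability at least $1-C_*k^{-\kappa}$, on which every real $L>0$ satisfying
\begin{align}
m_1(\lambda_n)&\leq L\,(n/k)^\gamma\quad\text{for all dyadic }n\in[k,\Lambda k],\label{eq:h1}\\
m_{i+1}(\lambda_{\Lambda k})&\leq\eta_*\,(L\Lambda^\gamma)^{i+1}\label{eq:h2}
\end{align}
also satisfies $m_1(\lambda_k)\leq L/2$.
\end{lem}

\begin{proof}
Set $\eta_1=1/2$. For $j=1,\ldots,i$ in turn, choose a negative power $s_j$ of $2$ such that
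\[
2^ds_j^{1-j\gamma}\leq\eta_j,
\]
and set $\eta_{j+1}=\eta(s_j)$. This is possible because $j\gamma<1$. Let $n_1=k$ and $n_{j+1}=n_j/s_j$. Put $\eta_*=\eta_{i+1}$ and $\Lambda=(s_1\cdots s_i)^{-1}$, so that $n_{i+1}=\Lambda k$.

Let $R_k$ be the event that, for every $j\leq i$ and every dyadic integer $L'$, the conditions
\[
m_1(\lambda_{n_{j+1}})\leq L',\qquad m_{j+1}(\lambda_{n_{j+1}})\leq\eta_{j+1}L'^{\,j+1}
\]
imply $m_j(\lambda_{n_j})\leq2s_jL'^{\,j}$. The first condition forces $L'\geq k^{1/d}$. Apply Proposition \ref{prop:face} and \eqref{eq:transfer} conditionally on $\lambda_{n_{j+1}}$, and sum over $j$ and over the dyadic $L'\geq k^{1/d}$. This gives the required bound on $\PP(R_k)$, after decreasing $\kappa$.

Suppose that $R_k$, \eqref{eq:h1} and \eqref{eq:h2} hold, and put $L_j=L(n_j/k)^\gamma$. We show by downward induction that
\[
m_j(\lambda_{n_j})\leq\eta_jL_j^j.
\]
For $j=i+1$ this is \eqref{eq:h2}. Assume it for $j+1$, and let $L'$ be the least dyadic integer with $L'\geq L_{j+1}$. By \eqref{eq:h1}, we have $1\leq m_1(\lambda_{n_{j+1}})\leq L_{j+1}$. Hence $L'\leq2L_{j+1}$ and both conditions above are met. Therefore
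\[
m_j(\lambda_{n_j})\leq2^{j+1}s_jL_{j+1}^j\leq2^ds_j^{1-j\gamma}L_j^j\leq\eta_jL_j^j.
\]
The case $j=1$ is the conclusion.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The frequencies exist by Proposition \ref{prop:freq}, and the lower bound follows from \eqref{eq:trivial}. If $r=1$, there is nothing more to prove.

For $1\leq i<d$, set $\gamma_i=(1-\alpha)/i$ and apply Lemma \ref{lem:contract} with $\gamma=\gamma_i$. By the Borel--Cantelli lemma, almost surely the corresponding events $R_k$ hold for all $i$ and all large dyadic $k$. Fix a tableau with this property which also satisfies the conclusion of Proposition \ref{prop:freq}.

We first prove the following claim. Suppose that $0<\gamma'\leq\gamma_i$, $A>0$, and that for large $n$
\[
m_1(\lambda_n)=O(n^{\gamma_i}),\qquad m_{i+1}(\lambda_n)\leq An^{(i+1)\gamma'}.
\]
Then, with $K=(A/\eta_*)^{1/(i+1)}$,
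\begin{equation}\label{eq:claim}
m_1(\lambda_n)\leq Kn^{\gamma'}\quad\text{for all large }n.
\end{equation}

For dyadic $k$, define
\[
W(k)=\sup_{n\geq k,\ n\text{ dyadic}}m_1(\lambda_n)(k/n)^{\gamma_i},\qquad L(k)=\max\big(W(k),Kk^{\gamma'}\big).
\]
These quantities are finite by the first hypothesis, and $L(k)k^{-\gamma_i}$ is nonincreasing in $k$. For large $k$, the number $L(k)$ satisfies \eqref{eq:h1} and \eqref{eq:h2}, so $m_1(\lambda_k)\leq L(k)/2$. Using this bound at every dyadic $n\geq k$, we obtain
\[
W(k)\leq\sup_{n\geq k,\ n\text{ dyadic}}\tfrac12L(n)(k/n)^{\gamma_i}=\tfrac12\max\big(W(k),Kk^{\gamma'}\big).
\]
Since $0<W(k)<\infty$, it follows that $m_1(\lambda_k)\leq W(k)\leq Kk^{\gamma'}/2$. Rounding $n$ up to a dyadic integer gives \eqref{eq:claim}.

Now let $r\geq2$. Proposition \ref{prop:freq} gives $m_j(\lambda_n)=O(n^{1-\alpha})$ for every $j<r$. In particular, $m_1(\lambda_n)=O(n^{\gamma_1})$. Applying the claim for $i=1,\ldots,r-2$ with $\gamma'=\gamma_{i+1}$, we get $m_1(\lambda_n)=O(n^{\gamma_{r-1}})$.

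Finally, apply the claim with $i=r-1$, $\gamma'=1/r$ and $A=2f_r$. This is allowed because $\alpha\leq1/r$ implies $1/r\leq\gamma_{r-1}$. We obtain
\[
m_1(\lambda_n)\leq(2f_rn/\eta_*)^{1/r}
\]
for all large $n$. The constant $\eta_*$ takes one of $d-1$ values which depend only on $d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:planch}]
Here $r=d$ and $f_d=1$, so the second inclusion follows from Theorem \ref{thm:main}. Let $[u]^d$ be the largest cube contained in $\lambda_n$. Every cell of $\lambda_n$ has a coordinate at most $u$, hence $n\leq du\,m_1(\lambda_n)^{d-1}$. This gives $u\geq C^{-1}n^{1/d}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Put $K=m_1(\lambda)n^{-1/d}$, so that $K\geq1$. The statement is trivial for $k>n/2$. Otherwise, let $k_0$ be the least dyadic integer with $k_0\geq k$, so that $k_0\leq2k\leq n$.

Apply Lemma \ref{lem:contract} with $i=d-1$ and $\gamma=1/d$. With probability at least $1-Ck^{-\kappa}$, the events $R_l$ hold for all dyadic $l$ with $k_0\leq l\leq n/\Lambda$. Assume that they do, and let
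\[
Q=\max\big\{m_1(\lambda_l)\,l^{-1/d}:\ k_0\leq l\leq n,\ l\text{ dyadic}\big\}.
\]
Choose $l$ attaining the maximum. If $l>n/\Lambda$, then $Q\leq K\Lambda^{1/d}$. If $l\leq n/\Lambda$, the number $L=\max(Q,\eta_*^{-1/d})\,l^{1/d}$ satisfies \eqref{eq:h1} and \eqref{eq:h2} with $l$ in place of $k$. Hence $Q\leq\frac12\max(Q,\eta_*^{-1/d})$, and so $Q\leq\eta_*^{-1/d}$.

In both cases $Q\leq CK$. Therefore
\[
m_1(\lambda_k)\leq m_1(\lambda_{k_0})\leq Q\,(2k)^{1/d}\leq C\,(k/n)^{1/d}\,m_1(\lambda).\qedhere
\]
\end{proof}

\end{document}
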